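\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{con}[lem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\bproof}{\par\noindent{\bf Proof.\enspace}}
\newcommand{\eproof}{\hfill $\bullet$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sm}{\setminus}

\title{Radically solvable linkages in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linkage is a system of rigid bodies in $\R^d$ joined by bars and hinges. We determine, for every $d\geq 3$, which generic rigid linkages can be solved by radicals. We show that the Galois group of every indecomposable minimally rigid linkage is the full symmetric group on its solutions, and that there are at least eight solutions unless the linkage consists of two bodies, one hinge and one bar. It follows that radical solvability and ruler-and-compass solvability coincide for generic linkages, and can be recognised in polynomial time. In particular, a rigid body-bar or body-hinge graph is radically solvable if and only if it is globally rigid.
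\end{abstract}

\section{Introduction}

A rigid assembly is usually specified by its dimensions, and the positions of its parts must then be found by solving polynomial equations. This problem arises in computer aided design and in the position analysis of mechanisms. The best outcome is a formula for the positions which uses only arithmetic operations and roots. An assembly with such a formula is said to be radically solvable, and quadratically solvable if square roots suffice.

The question of which generic systems have such formulae goes back to Owen \cite{Ow}. Owen and Power \cite{OP} proved that no 3-connected planar minimally rigid graph is radically solvable in $\R^2$. Jackson and Owen \cite{JO} characterised the planar graphs which are radically solvable in $\R^2$. They found that these graphs are all quadratically solvable, and that the 3-connected ones are precisely the globally rigid ones. They conjectured that planarity is not needed. Makhul, Schicho and Warren \cite{MSW} studied the Galois groups of graphs built by adding vertices of degree two.

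All of this work concerns frameworks in the plane. In higher dimensions the standard models for assemblies and mechanisms are body-bar and body-hinge frameworks. Their generic rigidity was characterised by Tay \cite{T1,T2} and Whiteley \cite{W}, see \cite{JJ} for frameworks with both bars and hinges. Their generic global rigidity was characterised in \cite{CJW,JKT}, and the globally linked pairs of body-bar graphs in \cite{JT}. The number of solutions is known for particular mechanisms. It is 16 for a loop of six hinges in $\R^3$ \cite{RR}, and 40 for the Stewart--Gough platform, which consists of two bodies joined by six bars \cite{RV}. Special designs are treated in \cite{FL,P}, and realisation numbers of general graphs in \cite{DNS}. We know of no published characterisation of radical solvability for a general class of frameworks in dimension three or more.

We will give such a characterisation for all generic body-bar-hinge frameworks in all dimensions $d\geq 3$. The equations of a rigid linkage split into a sequence of steps of two kinds, which we call overbraced steps and Assur steps. We show in Theorem \ref{over} that an overbraced step can be solved rationally. We show in Theorem \ref{sym} that the Galois group of an Assur step is the full symmetric group on its solutions. Theorem \ref{count} tells us that an Assur step has at least eight solutions, with one exception: two bodies joined by a hinge and a bar. We call this exception a latch.

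Our main result, Theorem \ref{main}, follows. A rigid body-bar-hinge graph is radically solvable if and only if it is quadratically solvable, and this happens if and only if it can be reduced to one body by contracting overbraced parts and latches. We deduce in Corollary \ref{pure} that the equivalence between radical solvability and global rigidity holds for body-bar graphs and for body-hinge graphs in every dimension $d\geq 3$. We do not settle the problem for arbitrary bar-joint graphs, and we close with a conjecture about them.

The proofs use three known ideas. These are the averaging of two equivalent frameworks to produce an infinitesimal motion, see \cite{CW}, the uniform position theorem for curves \cite{ACGH}, and the placing of bars and hinges in coordinate positions according to a packing of spanning trees \cite{W}. We combine them through a dimension count for infinitesimal motions, Lemma \ref{motions}, which is in the spirit of the work of White and Whiteley \cite{WW}.

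\section{Definitions and Notation}

Throughout, $d\geq 3$ and $N=\binom{d+1}{2}$. We give $\C^d$ the standard bilinear form and put $|x|^2=x\cdot x$. Let $\E=\C^d\rtimes SO(d,\C)$ be the group of direct isometries. Its Lie algebra $\ee$ consists of the maps $\xi(x)=Ax+t$ with $A$ skew-symmetric. Both have dimension $N$. The Cayley transform shows that $\E$ is a rational variety over $\Q$.

A {\em realisation} $p$ of a graph $G$ assigns a point of $\C^d$ to each vertex. It is {\em generic} if its coordinates are algebraically independent over $\Q$. For generic $p$, let $K_G$ be the field generated over $\Q$ by the squared edge lengths, and $F_G$ the field generated by all squared distances between vertices. The graph $G$ is {\em rigid} if $F_G:K_G$ is finite. A field extension $L:K$ is {\em radically solvable}, respectively {\em quadratically solvable}, if $L$ lies in a field obtained from $K$ by finitely many adjunctions of roots, respectively square roots. We apply the same terms to $G$ when they hold for $F_G:K_G$. The Gram--Schmidt process recovers coordinates from distances using square roots, so this is the $d$-dimensional form of the definition in \cite{JO}.

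A {\em linkage} is a loopless multigraph $H=(V,B\cup J)$. Its vertices are called {\em bodies}, the edges in $B$ are {\em bars} and the edges in $J$ are {\em hinges}. A bar $uv$ has two {\em points}, one belonging to $u$ and one to $v$. A hinge $uv$ has $d-1$ points, each belonging to both $u$ and $v$. Different edges have disjoint sets of points. Let $P$ be the set of all points and put $n=d|P|$.

A {\em body-bar-hinge graph of $H$} is obtained as follows. For each body $v$, take a complete graph $C_v$ with at least $d+1$ vertices, consisting of the points belonging to $v$ and any number of new vertices. Form the union of these graphs, and add an edge between the two points of each bar. The result is a {\em body-bar graph} if $J=\emptyset$ and a {\em body-hinge graph} if $B=\emptyset$.

Give each bar weight $1$ and each hinge weight $N-1$. Let $i(X)$ be the total weight of the edges of the linkage $H[X]$ induced by $X\subseteq V$. For a partition $\Pi$ of $V$, let $w(\Pi)$ be the total weight of the edges joining different classes, and put
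$$\varphi(\Pi)=N|\Pi|-w(\Pi).$$
The {\em trivial} partition $\{V\}$ has $\varphi=N$. We say that $H$ is
\begin{itemize}
\item {\em rigid} if $\varphi(\Pi)\leq N$ for all $\Pi$;
\item {\em overbraced} if $\varphi(\Pi)<N$ for all non-trivial $\Pi$;
\item {\em sparse} if $i(X)\leq N(|X|-1)$ for all non-empty $X\subseteq V$;
\item {\em tight} if it is sparse and $i(V)=N(|V|-1)$;
\item {\em Assur} if it is tight, $|V|\geq 2$, and $i(X)<N(|X|-1)$ whenever $2\leq |X|<|V|$.
\end{itemize}
A {\em latch} is the Assur linkage with two bodies, one hinge and one bar. A body-bar-hinge graph of $H$ is rigid if and only if $H$ is rigid \cite{JJ,T1,T2,W}. We write $H/X$ for the linkage obtained by identifying the bodies in $X$ and deleting loops. It is rigid if $H$ is. It is tight if $H$ and $H[X]$ are.

For every partition $\Pi$ we have
$$\varphi(\Pi)-N=\sum_{X\in\Pi}\big[i(X)-N(|X|-1)\big]-\big[i(V)-N(|V|-1)\big].$$
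This identity has three consequences. A sparse linkage is rigid if and only if it is tight. A minimal set which violates sparsity induces an overbraced linkage. In an Assur linkage, the only partitions with $\varphi=N$ are the trivial partition and the partition into single bodies.

We next describe the equations of a linkage. A {\em placement} is a map $p:P\to\C^d$ such that the points of each hinge are affinely independent. It is {\em nondegenerate} if the bilinear form is nondegenerate on the direction space of each hinge. A {\em design} consists of a position $q_v(x)\in\C^d$ for each body $v$ and each point $x$ belonging to $v$, and a number $\lambda_e$ for each bar $e$. We require that the two tuples given to each hinge are affinely independent, nondegenerate, and related by an element of $\E$. Fix a root body $r$. A {\em solution} of the design is an element $g\in\E^V$ with $g_r=1$ such that
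\begin{align*}
g_uq_u(x)&=g_vq_v(x) &&\mbox{for each point $x$ of a hinge $uv$,}\\
|g_uq_u(x)-g_vq_v(y)|^2&=\lambda_e &&\mbox{for each bar $e=uv$ with points $x,y$.}
\end{align*}

The designs form a smooth irreducible variety $\cD$ of dimension $n+i(V)$. It is a product with one factor for each edge. A design together with a solution determines a nondegenerate placement $p$ by $p(x)=g_vq_v(x)$, and $(p,g)$ determines the design. So these pairs form a smooth irreducible variety $\cX$ of dimension $n+N(|V|-1)$. Let $\pi:\cX\to\cD$ be the projection.

For a generic point $(p,g)$ of $\cX$ put
$$K_H=\Q(q,\lambda),\qquad F_H=\Q(p,g)=K_H(g).$$
Up to isomorphism, the extension $F_H:K_H$ does not depend on the root. When it is finite, we write $m(H)$ for its degree and $\Gamma(H)$ for the Galois group of its normal closure. If $\pi$ is also dominant, then a generic design has $m(H)$ solutions, and $\Gamma(H)$ contains the monodromy group of $\pi$.

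\section{Field extensions}

In this section the word {\em solvable} may be read throughout as `radically solvable', or throughout as `quadratically solvable'. We need the following standard facts about fields of characteristic zero, see for example \cite[Section 3]{JO}.

\begin{lem}\label{fields} Let $L:K$ be a finite extension.\\
(a) If $K\subseteq M\subseteq L$, then $L:K$ is solvable if and only if $L:M$ and $M:K$ are.\\
(b) $L:K$ is radically solvable if and only if the Galois group of its normal closure is soluble, and quadratically solvable if and only if this group is a $2$-group.\\
(c) If $K':K$ is quadratically solvable, then $L:K$ is solvable if and only if $LK':K'$ is.\\
(d) If $K'$ is the function field of a geometrically irreducible variety over $K$, then $LK':K'$ has the same degree and Galois group as $L:K$.
\end{lem}

Our first step is to pass from graphs to linkages.

\begin{lem}\label{transfer}
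Let $G$ be a body-bar-hinge graph of $H$. Then $G$ is solvable if and only if $F_H:K_H$ is solvable.
\end{lem}
\bproof
Let $p$ be a generic realisation of $G$, and let $g$ be generic over $\Q(p)$ subject to $g_r=1$. Put $q_v=g_v^{-1}p|_{C_v}$, $K^+=\Q(q,\lambda)$ and $F^+=\Q(p,g)$. These fields arise from $K_H$ and $F_H$ by adjoining the same independent transcendentals, namely the $q$-coordinates of the vertices outside $P$. So we may work with $F^+:K^+$.

Choose $d+1$ vertices in each $C_v$ and apply the Gram--Schmidt process to them. This gives $q_v=h_vq_v^0$, where $h_v\in\E$, the coordinates of $q_v^0$ are obtained by square roots from the squared distances in $C_v$, and $h_v$ is obtained by square roots from $q_v$. Put $K_0=\Q(q^0,\lambda)$ and $F_0=F_GK_0$. Then $K_0:K_G$ and $K_0(h):K^+$ are quadratically solvable.

The realisation $h_r^{-1}p$ agrees with $q_r^0$ on $C_r$. It is defined over $F_0$, since a point is a rational function of $d+1$ affinely independent points and its squared distances to them. Hence $p$ and $g$ are defined over $F_0(h)$, and $F_0(h)=F^+K_0(h)$.

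The transcendence degree of $F_0$ is $d|V(G)|-N$ and that of $F_0(h)$ is $d|V(G)|+N(|V|-1)$. So $h$ is a generic point of $\E^V$ over $F_0$. We can now use Lemma \ref{fields} to pass from $F_G:K_G$ to $F_0:K_0$, then to $F_0(h):K_0(h)$, and finally to $F^+:K^+$.
\eproof

The next lemma allows us to solve a linkage one piece at a time.

\begin{lem}\label{contract}
Let $X\subseteq V$ be non-empty and put $L=K_H(g_u^{-1}g_v:u,v\in X)$.\\
(a) $F_H:L$ is obtained from $F_{H/X}:K_{H/X}$ by adjoining independent transcendentals to both fields.\\
(b) $L=K_HF_{H[X]}$. If $\pi$ is dominant and $F_{H[X]}:K_{H[X]}$ is finite, then $L:K_H$ has degree $m(H[X])$ and Galois group $\Gamma(H[X])$.
\end{lem}
\bproof
Choose the root in $X$. Let $z$ consist of the isometries $g_v$, $v\in X-r$, and the positions $p(x)$ of the points of the edges of $H[X]$. Then $F_H=F_{H/X}(z)$ and $L=K_{H/X}(z)$, and $z$ is generic over $F_{H/X}$. This proves (a).

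The first part of (b) is immediate. If $\pi$ is dominant then $K_H$ is the function field of $\cD$. Since $\cD$ is the product of the design space of $H[X]$ with a geometrically irreducible variety, we may apply Lemma \ref{fields}(d).
\eproof

\section{Infinitesimal motions and pairs of solutions}

An {\em infinitesimal motion} of a placement $a$ is an element $\xi\in\ee^V$ such that
\begin{align*}
(\xi_u-\xi_v)(a(x))&=0 &&\mbox{for each point $x$ of a hinge $uv$,}\\
(a(x)-a(y))\cdot(\xi_u-\xi_v)(a(y))&=0 &&\mbox{for each bar $uv$ with points $x,y$.}
\end{align*}
The second expression is equal to $(a(x)-a(y))\cdot(\xi_u(a(x))-\xi_v(a(y)))$. We say that $a$ is {\em infinitesimally rigid} if all its infinitesimal motions are constant on $V$. Let $\cM$ be the variety of all pairs $(a,\xi)$ with $\xi$ an infinitesimal motion of $a$.

We make two observations about a single edge. First, if $\xi(y)=Ay+t$ is non-zero, then $z\cdot(Ay+t)$ is an irreducible polynomial in $(z,y)$. This is because $A$ is zero or has rank at least two. So a bar whose bodies have different velocities $\xi_u\neq\xi_v$ confines its points to an irreducible hypersurface of $\C^{2d}$.

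Secondly, identify $\xi$ with the skew-symmetric matrix
$\left(\begin{smallmatrix}A&t\\-t^T&0\end{smallmatrix}\right)$.
Then $\xi(y)=0$ if and only if $(y,1)$ is in the kernel of this matrix. Hence the elements of $\ee$ which vanish at the points of a hinge $e$ form a line $\ell_e(a)$. This line is a point of the Grassmannian $Gr(2,d+1)$ in its Pl\"ucker embedding. The positions of the hinge map onto an open subset of the Grassmannian, with irreducible fibres of constant dimension. Every hyperplane section of the Grassmannian is irreducible, since its class generates the divisor class group. So, for non-zero $\omega\in\ee^*$, the condition $\omega(\ell_e(a))=0$ confines the points of $e$ to an irreducible hypersurface.

\begin{lem}\label{motions}
Let $\mu$ be the maximum value of $\varphi$. Then $\dim\cM\leq n+\mu$. The number of irreducible components of $\cM$ of dimension $n+\mu$ is at most the number of partitions $\Pi$ with $\varphi(\Pi)=\mu$.
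\end{lem}
\bproof
We will use the following fact. Suppose that a variety maps to an irreducible variety of dimension $s$, and that every non-empty fibre is irreducible of dimension $t$. Then it has dimension at most $s+t$, and at most one component of this dimension.

Fix $S\subseteq B$, and consider the part of $\cM$ on which $S$ is precisely the set of bars $uv$ with $\xi_u=\xi_v$. Let $W$ be the set of connected components of $(V,S)$, and $J_S$ the set of hinges joining different members of $W$. Let $\cA$ be the space of positions of all hinges and put $n_J=\dim\cA$. Orient the hinges. For $a\in\cA$ consider the linear map
$$R(a):\ee^W\to\bigoplus_{e\in J_S}\ee/\ell_e(a),\qquad \xi\mapsto(\xi_u-\xi_v)_{e=uv}.$$
Put
$$\cM_S=\{(a,\xi):R(a)\xi=0\},\qquad \cS=\{(a,\omega):R(a)^*\omega=0\}.$$
Our part of $\cM$ maps to $\cM_S$ by forgetting the points of the bars. By the first observation, the non-empty fibres are irreducible of dimension $2d|B|-|B\sm S|$.

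Partition $\cA$ into finitely many irreducible locally closed sets on which $R(a)$ has constant rank. Over each of them, $\cM_S$ and $\cS$ are vector bundles, and their ranks differ by $N|W|-(N-1)|J_S|$. Hence
$$\dim\cM_S=\dim\cS+N|W|-(N-1)|J_S|,$$
and $\cM_S$ and $\cS$ have the same number of components of maximum dimension.

A point of $\cS$ consists of $a\in\cA$ and an $\ee^*$-valued circulation $\omega$ on the graph $(W,J_S)$ such that $\omega_e(\ell_e(a))=0$ for all $e\in J_S$. Let $I\subseteq J_S$, and let $\Pi$ be the partition of $V$ into the components of $(V,S\cup I)$. The circulations with support $I$ form an open subset of a vector space of dimension $N(|I|-|W|+|\Pi|)$. By the second observation, each of them confines $a$ to an irreducible set of codimension $|I|$. So the part of $\cS$ with support $I$ has dimension at most
$$n_J+N(|I|-|W|+|\Pi|)-|I|,$$
and has at most one component of this dimension.

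Adding these contributions, we see that $\dim\cM$ is at most the maximum over all pairs $(S,I)$ of
$$n+N|\Pi|-(N-1)|J_S\sm I|-|B\sm S|,$$
and that each pair attaining this maximum gives at most one component of that dimension. Every edge joining two classes of $\Pi$ lies in $J_S\sm I$ or in $B\sm S$. So the displayed number is at most $n+\varphi(\Pi)$. Equality requires that $S$ is the set of all bars inside classes of $\Pi$, and that $I$ is the set of all hinges of $J_S$ inside classes of $\Pi$. In this case $\Pi$ determines $(S,I)$, and the lemma follows.
\eproof

We now transfer this count to pairs of solutions. Let $\cP$ be the variety of pairs $(p,\gamma)$, where $p$ is a placement and $\gamma\in\E^V$ satisfies
\begin{align*}
\gamma_up(x)&=\gamma_vp(x) &&\mbox{for each point $x$ of a hinge $uv$,}\\
|\gamma_up(x)-\gamma_vp(y)|^2&=|p(x)-p(y)|^2 &&\mbox{for each bar $uv$ with points $x,y$.}
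\end{align*}
The group $\E$ acts freely on $\cP$ by multiplying every $\gamma_v$ on the left. For $(p,g)\in\cX$, the solutions $g'$ of the design $\pi(p,g)$ correspond to the $\E$-orbits over $p$, by putting $\gamma_v=g'_vg_v^{-1}$. The solution $g$ corresponds to constant $\gamma$. Let $\cP^*$ be the part of $\cP$ on which $\gamma$ is not constant.

\begin{lem}\label{pairs}
(a) If $H$ is rigid then $\dim\cP\leq n+N$.\\
(b) If $H$ is overbraced then $\dim\cP^*<n+N$.\\
(c) If $H$ is Assur then $\cP^*$ has at most one component of dimension $n+N$. For distinct bodies $u,v$, the part of $\cP^*$ on which $\gamma_u=\gamma_v$ has dimension less than $n+N$.
\end{lem}
\bproof
Let $U\subseteq\cP$ be the open set on which no $\gamma_v$ has a linear part with eigenvalue $-1$. Every $\E$-orbit meets $U$. Since $\E$ is connected, every component of $\cP$ meets $U$.

For $(p,\gamma)\in U$, the affine map $y\mapsto(y+\gamma_vy)/2$ is invertible. Define $\xi_v$ and $a$ by
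$$\xi_v\left(\frac{y+\gamma_vy}{2}\right)=\frac{y-\gamma_vy}{2},\qquad a(x)=\frac{p(x)+\gamma_vp(x)}{2}\quad\mbox{for $x$ belonging to $v$.}$$
Then $\xi_v\in\ee$ is the Cayley transform of $\gamma_v$, and it determines $\gamma_v$. The hinge equations show that $a$ is a well-defined placement, and that $\xi_u$ and $\xi_v$ agree at the points of each hinge $uv$. For a bar $uv$ with points $x,y$ we have
$$0=|p(x)-p(y)|^2-|\gamma_up(x)-\gamma_vp(y)|^2=4(a(x)-a(y))\cdot(\xi_u(a(x))-\xi_v(a(y))).$$
Thus $(a,\xi)\in\cM$. Since $p(x)=a(x)+\xi_v(a(x))$, we have an injective morphism $U\to\cM$. It takes non-constant $\gamma$ to non-constant $\xi$.

If $H$ is rigid then $\mu=N$, and the constant motions form one component of $\cM$ of dimension $n+N$. The number of partitions with $\varphi=N$ is one if $H$ is overbraced and two if $H$ is Assur. So Lemma \ref{motions} gives (a), (b) and the first part of (c).

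For the second part of (c), note that $H/\{u,v\}$ is overbraced, because no partition with $u$ and $v$ in one class is the partition into single bodies. We apply (b) to this linkage. The points of the deleted loops are unconstrained, and contribute equally to both sides of the inequality.
\eproof

\begin{thm}\label{over}
If $H$ is rigid then $F_H:K_H$ is finite. If $H$ is tight then $\pi$ is dominant. If $H$ is overbraced then $F_H=K_H$.
\end{thm}
\bproof
By Lemma \ref{pairs}(a), a generic placement of a rigid linkage has only finitely many $\E$-orbits over it in $\cP$. So the fibre of $\pi$ through a generic point of $\cX$ is finite. If $H$ is tight then $\dim\cX=\dim\cD$, and hence $\pi$ is dominant. If $H$ is overbraced, then Lemma \ref{pairs}(b) shows that this fibre is a single point. Since the characteristic is zero, $g$ is then defined over $K_H$.
\eproof

\section{Galois groups of Assur linkages}

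We will use the uniform position theorem, see \cite[Chapter III, Section 1]{ACGH}. It states that the monodromy group of the generic hyperplane section of an irreducible complex projective curve of degree $m$ is the symmetric group $S_m$. The same then holds for the intersection of an irreducible surface of degree $m$ in $\PP^3$ with a generic line, since a generic plane section of the surface is irreducible.

\begin{thm}\label{sym}
Let $H$ be an Assur linkage and put $m=m(H)$. Then $\Gamma(H)=S_m$.
\end{thm}
\bproof
Choose an edge $e=uv$ and take $u$ as the root. We weaken $e$ as follows. If $e$ is a bar we delete it and put $k=1$. If $e$ is a hinge we delete one of its points $z$, leaving $d-2\geq 1$ points shared by $u$ and $v$, and put $k=2$. Define $n',\cD',\cX',\pi',\cP'$ for the weakened linkage as before. We have $n'=n-2d$ in the first case and $n'=n-d$ in the second. In both cases $\dim\cX'-\dim\cD'=k$. The map $\pi'$ is dominant because $\pi$ is. So the set $Y$ of solutions of a generic weakened design is smooth and has pure dimension $k$.

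\begin{claim}\label{c1}
$Y$ is irreducible. For generic $g\in Y$, there is no other $g'\in Y$ with $g'_v=g_v$.
\end{claim}
\bproof
Let $(p',\gamma)\in\cP'$ with $p'$ generic, and put $\eta=\gamma_u^{-1}\gamma_v$. We count the ways to extend $(p',\gamma)$ to a point of $\cP$.

If $e$ is a bar, we must place its points at $x,y$ with $|x-\eta y|^2=|x-y|^2$. This equation holds identically if $\eta=1$, and defines a hypersurface otherwise. If $e$ is a hinge, then $\eta$ fixes the $(d-3)$-flat spanned by the remaining points, and acts on its normal space as an element of $SO(3,\C)$. It therefore fixes a $(d-2)$-flat containing the given one, and we may place $z$ at any point of the larger flat outside the smaller. In both cases the extensions form a set of dimension at least $n-n'-k$, and of dimension $n-n'$ if $\eta=1$.

The fibre of $\cP'$ over $p'$ is isomorphic to $\E\times Y$. Since $Y$ is smooth, exactly one component of this fibre contains the constant $\gamma$. Suppose that $Y$ is reducible. Then $\cP'$ has two distinct components which dominate the space of placements. Each has dimension $n'+N+k$, and $\gamma$ is non-constant at its generic point. Each is therefore dominated by an irreducible subvariety of $\cP^*$ of dimension at least $n+N$. These subvarieties have different closures, since their projections do. This contradicts Lemma \ref{pairs}(a) and (c).

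Suppose that the second assertion fails. Then $\cP'$ has a subvariety which dominates the space of placements, has dimension at least $n'+N$, and on which $\gamma$ is non-constant and $\eta=1$. It extends to a subvariety of $\cP^*$ of dimension at least $n+N$ on which $\gamma_u=\gamma_v$. This again contradicts Lemma \ref{pairs}(c).
\eproof

We now fix the generic weakened design and vary the remaining data. It will suffice to show that this already gives monodromy group $S_m$.

Suppose that $e$ is a bar, and let $x$ and $y$ be the positions of its points in the bodies $u$ and $v$. The fixed set of a non-trivial element of $\E$ has codimension at least two. For generic $g\in Y$, the elements $g_v^{-1}g'_v$ with $g'\in Y-g$ are non-trivial by Claim \ref{c1}. They form a family of dimension at most one, so none of them fixes a generic point. Hence, for generic $y$, the map $g\mapsto g_vy$ is birational from $Y$ onto a curve in $\C^d$. Embed this curve in $\PP^{d+1}$ by $s\mapsto(1:s:|s|^2)$. As $x$ and $\lambda_e$ vary, the equation $|x-s|^2=\lambda_e$ of the bar defines a generic hyperplane. So the solutions of $H$ correspond to the points of a generic hyperplane section of an irreducible curve, and the monodromy group is $S_m$.

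Suppose that $e$ is a hinge. Choose coordinates in $u$ and $v$ so that the remaining points of $e$ have the same positions in both bodies and span $\{0\}\times\C^{d-3}$. Then $g_v\in SO(3,\C)$ for all $g\in Y$. We identify $SO(3,\C)$ with the open subset of $\PP^3$ given by the invertible complex quaternions. By Claim \ref{c1}, the map $g\mapsto g_v$ is birational from $Y$ onto an irreducible surface in $\PP^3$.

The positions of $z$ in $v$ and $u$ have the form $(y,s)$ and $(y',s)$, where $y,y'\in\C^3$ are generic subject to $|y|^2=|y'|^2$. The remaining equation is $g_vy=y'$. For a quaternion $\chi$ representing $g_v$, it reads $\chi y=y'\chi$, and this defines a line in $\PP^3$. A generic line arises in this way from a pair $(y,y')$ which is unique up to a scalar. Indeed, if $\chi_1,\chi_2$ are two of its points, then $y$ must span the axis of the rotation $\chi_2^{-1}\chi_1$, and $y'=\chi_1y\chi_1^{-1}$. So the solutions of $H$ correspond to the points where a generic line meets an irreducible surface, and the monodromy group is again $S_m$.
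\eproof

\section{Counting solutions}

Since $S_m$ is soluble for $m\leq 4$, we need a lower bound on $m(H)$. Let $H$ be tight. The kernel of the differential of $\pi$ at $(p,g)$ is the space of infinitesimal motions of $p$ with $\xi_r=0$. So $\pi$ is a local isomorphism at $(p,g)$ when $p$ is infinitesimally rigid. It follows that $m(H)$ is at least the number of infinitesimally rigid solutions of any one design. We will construct designs with many such solutions.

Let $e_1,\ldots,e_d$ be the standard basis of $\C^d$. The Lie algebra $\ee$ has a basis consisting of the translations $\tau_i$ along $e_i$ and the rotations $\rho_{ij}$ of the coordinate planes. We call these $N$ elements {\em colours}.

Replace each hinge of $H$ by $N-1$ parallel edges. By the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tu}, the resulting multigraph is the disjoint union of $N$ spanning trees. Label these trees with the colours in any order. Give each bar the colour of the tree which contains it. Give each hinge the colour of the unique tree which contains no copy of it.

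Put $b=|V|$, $h=|J|$, $s=|B|$ and $c=h-b+1$. Let $h_\beta$ and $s_\beta$ be the numbers of hinges and bars of colour $\beta$. The tree labelled $\beta$ has $b-1=h-h_\beta+s_\beta$ edges. Hence
\begin{equation}\label{colours}
h_\beta=c+s_\beta\quad\mbox{for each $\beta$},\qquad h=Nc+s.
\end{equation}
Let $h_{rot}$ and $s_{rot}$ be the numbers of hinges and bars whose colours are rotations.

\begin{lem}\label{signs}
Let $H$ be tight. Then $m(H)\geq 2^f$, where
$$f=h_{rot}-(d-1)c=\binom{d-1}{2}c+s_{rot}.$$
\end{lem}
\bproof
The two expressions for $f$ agree by (\ref{colours}). Let $t$ be a large real number. Define a placement as follows.
\begin{itemize}
\item A bar of colour $\tau_i$ has its points at $e_i$ and $0$.
\item A bar of colour $\rho_{ij}$ has its points at $te_i$ and $te_j$.
\item A hinge of colour $\rho_{ij}$ spans the flat $x_i=x_j=0$.
\item A hinge of colour $\tau_i$ spans the flat $x_i=0$, $x_j=t$, for some $j\neq i$.
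\end{itemize}
Consider the design given by this placement with all $g_v=1$.

Let each $g_v$ be a diagonal matrix with entries $\pm1$ and determinant one, with $g_r=1$. The two points of each bar remain orthogonal vectors of the same lengths, so the bar equations hold. The equations of a hinge $uv$ hold if $g_u=g_v$. For a hinge of colour $\rho_{ij}$, they also hold if $g_u$ and $g_v$ differ precisely in positions $i$ and $j$. The choices of $g$ form a vector space of dimension $(d-1)(b-1)$ over the field with two elements. Each hinge imposes at most $d-1$ linear conditions on it, and at most $d-2$ if its colour is a rotation. This leaves at least $2^f$ solutions.

It remains to show that these solutions are infinitesimally rigid. Fix one of them, rescale its infinitesimal conditions, and let $t\to\infty$. The condition for a bar $uv$ of colour $\beta$ tends to the condition that the $\beta$-coordinate of $\xi_u-\xi_v$ is zero. For example, if $\beta=\rho_{ij}$ and $(\xi_u-\xi_v)(y)=Ay+y_0$, then the condition has the form $\pm t^2A_{ij}+O(t)=0$. The line $\ell_e$ of a hinge of colour $\beta$ tends to the line spanned by $\beta$. Indeed, it is spanned by $\rho_{ij}$ if $\beta=\rho_{ij}$, and by $\rho_{ij}\pm t\tau_i$ if $\beta=\tau_i$.

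The limiting conditions say that, for each colour $\beta$, the $\beta$-coordinate of $\xi$ is constant along the spanning tree labelled $\beta$. They force $\xi$ to be constant. Since rank is lower semicontinuous, the same is true for all large $t$.
\eproof

We also use two classical counts for $d=3$. The linkage with two bodies and six bars has $m(H)=40$ \cite{RV}. The cycle of six hinges has $m(H)=16$ \cite{RR}. Both are discussed in \cite{SW}.

\begin{thm}\label{count}
Let $H$ be an Assur linkage with $b$ bodies. If $H$ is a latch then $m(H)=2$. Otherwise $m(H)\geq\max\{8,2^{(b-1)/5}\}$.
\end{thm}
\bproof
In a latch, one point of the bar moves on a circle about the hinge and must lie on a given sphere. So $m(H)\leq 2$, and Lemma \ref{signs} gives equality.

At least half of the colours are rotations, since $d\geq 3$. If $c<0$, label the trees so that $h_{rot}\geq h/2$. Then $f\geq h/2+2|c|\geq(b-1)/2$. If $c\geq 0$, label them so that $s_{rot}\geq s/2$. Since $b-1=(N-1)c+s$ and $5\binom{d-1}{2}\geq N-1$, we get $f\geq(b-1)/5$. This proves the exponential bound.

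We now show that $m(H)\geq 8$. At least three colours are rotations. If $c<0$, we can label the trees so that
$$f\geq\min\{h,3\}+(d-1)|c|.$$
This is at least three unless $d=3$, $c=-1$ and $h=0$. In that case $H$ has two bodies and six bars, and $m(H)=40$. If $c\geq 0$, we can label the trees so that
$$f\geq\binom{d-1}{2}c+\min\{s,3\}.$$
This is at least three unless $c=0$ and $s\leq 2$, or $d=3$ and $(c,s)$ is one of $(1,0)$, $(1,1)$, $(2,0)$. We consider these cases in turn.

\medskip\noindent{\bf Case 1: $c=0$ and $s\leq 2$.}
Here $h=s=b-1$. If $s=1$ then $H$ is a latch, so suppose that $s=2$. Since $H$ is Assur and has three bodies, no hinge is parallel to another edge. So the hinges form a path $urv$ and both bars join $u$ to $v$.

Let the hinge $ur$ span $x_1=x_2=0$ and the hinge $rv$ span $x_2=x_3=0$, and let $\theta$ and $\psi$ be the angles of rotation about them. Let one bar join $e_2$ in $u$ to $e_3$ in $v$, and the other join $e_1$ in $u$ to $e_2$ in $v$. Give both squared length $2$. The equations are $\cos\theta\sin\psi=\sin\theta\cos\psi=0$, or equivalently
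$$\sin(\theta+\psi)=\sin(\theta-\psi)=0.$$
They have eight solutions modulo $2\pi$, and the Jacobian is non-zero at each. Hence $m(H)\geq 8$.

\medskip
In the remaining cases $d=3$, $N=6$, $s\leq 1$ and $b\geq 6$. For each body $v$, the partition $\{\{v\},V-v\}$ has $\varphi<6$. So $v$ meets edges of total weight at least seven, and hence meets at least two hinges. Also, a cycle of $l\leq 6$ hinges has weight $5l\geq 6(l-1)$, so any such cycle passes through every body.

\medskip\noindent{\bf Case 2: $(c,s)=(1,0)$.}
Then $b=h=6$, so $H$ is a cycle of six hinges and $m(H)=16$.

\medskip\noindent{\bf Case 3: $(c,s)=(1,1)$ or $(2,0)$.}
In the first case $b=h=7$, so $H$ is a cycle of seven hinges with a bar as a chord. In the second, $b=11$ and $h=12$. There is no room for two edge-disjoint cycles, so $H$ consists of three internally disjoint paths with common ends. In both cases $H$ contains a path of at least four hinges whose internal bodies have degree two in $H$.

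A spanning tree omits at most one hinge of this path, and can be modified to omit any other instead. So these hinges have distinct colours, which we may permute freely along the path. We may therefore assume that there is a subpath $u_0u_1u_2u_3$ whose hinges have colours $\rho_{12},\tau_1,\tau_2$ in this order, and that the bar, if there is one, has colour $\rho_{13}$. Then $f=2$. Take $u_0$ as the root.

Modify the design of Lemma \ref{signs} by moving the hinges $u_1u_2$ and $u_2u_3$ to the lines parallel to $e_3$ through $e_1$ and $e_2$. The solutions constructed in that lemma have $g_{u_1}=g_{u_2}=g_{u_3}$, so they remain solutions, and they are distinguished by the bodies other than $u_1,u_2$. In each of them, the three hinges of the subpath are parallel to $e_3$ and not coplanar. Their lines $\ell_e$ are therefore independent and span $\langle\rho_{12},\tau_1,\tau_2\rangle$. Thus the subpath imposes the same condition on $\xi_{u_0}-\xi_{u_3}$ as in the limit in Lemma \ref{signs}, and this difference determines the relative velocities along the subpath. So the solutions are still infinitesimally rigid for large $t$.

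Each of these solutions gives a second one. We rotate $u_1$ about the first hinge and $u_2$ about the third, until the middle hinge reaches its mirror image in the plane of the other two. No other body moves, and the three hinges are again parallel and not coplanar. So the new solution is also infinitesimally rigid. Hence $m(H)\geq 2^{f+1}=8$.
\eproof

\section{Radically solvable linkages}

Every rigid linkage $H$ can be reduced to a single body in two stages. In the first stage, we repeatedly contract a set of at least two bodies which induces an overbraced linkage, until there is no such set. The resulting linkage is sparse and rigid, and hence tight. In the second stage, we repeatedly contract a set which induces an Assur linkage. Such a set exists while two or more bodies remain: take a minimal $X$ with $|X|\geq 2$ and $i(X)=N(|X|-1)$. We call this process a {\em reduction} of $H$. The Assur linkages contracted in the second stage are its {\em Assur steps}.

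\begin{thm}\label{tower}
Let $H$ be a rigid linkage, and let $H_1,\ldots,H_l$ be the Assur steps of a reduction of $H$. Then there are fields
$$K_H=L_0\subset L_1\subset\ldots\subset L_l=F_H$$
such that $L_j:L_{j-1}$ has degree $m(H_j)$ and its normal closure has Galois group $S_{m(H_j)}$, for all $1\leq j\leq l$.
\end{thm}
\bproof
We use induction on $|V|$. If $|V|=1$ then $F_H=K_H$. Otherwise let $X$ be the first set contracted, and define $L$ as in Lemma \ref{contract}. If $H[X]$ is overbraced, then $L=K_H$ by Theorem \ref{over}. If not, then $H$ is tight and $H[X]=H_1$. In this case $\pi$ is dominant by Theorem \ref{over}. Lemma \ref{contract}(b) and Theorem \ref{sym} now show that $L:K_H$ has degree $m(H_1)$ and Galois group $S_{m(H_1)}$. In both cases we obtain the rest of the tower by applying induction to $H/X$ and using Lemmas \ref{contract}(a) and \ref{fields}(d).
\eproof

We can now give the characterisation.

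\begin{thm}\label{main}
Let $d\geq 3$, and let $G$ be a body-bar-hinge graph of a linkage $H$. Suppose that $G$ is rigid in $\R^d$. Then the following statements are equivalent.\\
(a) $G$ is quadratically solvable.\\
(b) $G$ is radically solvable.\\
(c) In every reduction of $H$, all Assur steps are latches.\\
(d) In some reduction of $H$, all Assur steps are latches.
\end{thm}
\bproof
Clearly (a) implies (b), and (c) implies (d). If (d) holds, then $F_H:K_H$ is a tower of extensions of degree two by Theorems \ref{count} and \ref{tower}. Lemma \ref{transfer} now gives (a).

Suppose that (c) fails. By Theorems \ref{count} and \ref{tower}, $F_H:K_H$ has an intermediate extension whose Galois group is $S_m$ for some $m\geq 8$. This group is not soluble. So $G$ is not radically solvable by Lemmas \ref{fields} and \ref{transfer}. Hence (b) implies (c).
\eproof

Theorem \ref{main} gives a polynomial time test. We can test sparsity, and find a minimal violating set when there is one, by matroid union or by the pebble game \cite{LS}. This carries out the first stage of a reduction. We then contract latches in any order for as long as possible. The graph $G$ is radically solvable if and only if a single body remains. Since adding edges preserves radical solvability, a failure of the test also shows that no rigid spanning subgraph of $G$ is radically solvable.

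Our next result is an analogue of the theorem of Jackson and Owen on 3-connected planar graphs.

\begin{cor}\label{conn}
Let $G$ be a rigid body-bar-hinge graph of $H$. Suppose that $G$ is $(d+1)$-connected, or that $H$ has no bars, or that $H$ has no hinges. Then $G$ is radically solvable if and only if $H$ is overbraced.
\end{cor}
\bproof
If $H$ is overbraced, then it has a reduction with no Assur steps, so $G$ is radically solvable.

Suppose that $G$ is radically solvable, and consider a reduction of $H$. If it has an Assur step, then its last step is a latch. So $H$ has an edge cut consisting of one hinge and one bar. The points of the hinge, together with one point of the bar, form a set of $d$ vertices which separates $G$. This contradicts each of the three hypotheses. Hence the reduction contracts only overbraced linkages.

It remains to show that $H$ is overbraced whenever $H[X]$ and $H/X$ are. Given a partition $\Pi$ of $V$, let $\Pi_1$ be its restriction to $X$, and let $\Pi_2$ be the partition of $H/X$ obtained by merging the classes which meet $X$. Then $|\Pi|=|\Pi_1|+|\Pi_2|-1$ and $w(\Pi)\geq w(\Pi_1)+w(\Pi_2)$. Hence $\varphi(\Pi)\leq\varphi(\Pi_1)+\varphi(\Pi_2)-N$. This is less than $N$ unless both $\Pi_1$ and $\Pi_2$ are trivial, in which case $\Pi$ is trivial.
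\eproof

Recall that a graph is {\em globally rigid} in $\R^d$ if its generic real realisations are determined up to congruence by their edge lengths. Connelly, Jord\'an and Whiteley \cite{CJW} proved that a body-bar graph of $H$ is globally rigid if and only if $H$ is overbraced. Jord\'an, Kir\'aly and Tanigawa \cite{JKT} proved the same for body-hinge graphs when $d\geq 3$. (The number of new vertices in a body is immaterial, since adding a vertex to a body with at least $d+1$ vertices does not affect global rigidity.) Combining these theorems with Theorem \ref{main} and Corollary \ref{conn}, we obtain the following.

\begin{cor}\label{pure}
Let $d\geq 3$, and let $G$ be a body-bar graph or a body-hinge graph which is rigid in $\R^d$. Then the following statements are equivalent.\\
(a) $G$ is quadratically solvable.\\
(b) $G$ is radically solvable.\\
(c) $G$ is globally rigid.
\end{cor}

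Our proofs depend on the fact that the joints of a linkage can be placed independently of one another. This is no longer true when many bars meet at one vertex. We also do not expect radical and quadratic solvability to coincide for all graphs when $d\geq 3$. A loop with three hinges and one ball joint in $\R^3$ leads to an equation of degree four, see \cite{P}. The graph of this loop has a separating set of three vertices, however, and we conjecture that all such exceptions are explained by small separating sets.

\begin{con}
Let $d\geq 3$, and let $G$ be a $(d+1)$-connected graph which is rigid in $\R^d$. Then $G$ is radically solvable if and only if it is globally rigid.
\end{con}

\end{document}
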